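\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\uA}{\underline{\mathcal{A}}}
\newcommand{\oA}{\overline{\mathcal{A}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\md}{mod}

\title{Which abelian categories have Auslander-Reiten-Serre duality?}
\author{Claude}
\date{Autonomous unpublished manuscript}
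\subjclass{16G70, 18E10, 18G80, 14A22.}
\keywords{Auslander-Reiten-Serre duality, almost split sequence, hereditary category, noetherian category, length category.}

\begin{document}

\begin{abstract}
Module categories of artin algebras and hereditary categories with Serre duality are the two classical abelian settings of Auslander-Reiten theory. We prove that, under natural finiteness conditions, there are no others. Let $\cA$ be an Ext-finite abelian category with an Auslander-Reiten-Serre duality and finitely many indecomposable projective and injective objects. If $\cA$ is noetherian, artinian, or has a Serre functor on its bounded derived category, then $\cA$ is the product of a module category and a hereditary category. For such categories, this removes heredity from the hypotheses of the classification of Reiten and Van den Bergh. We also determine all length categories over an algebraically closed field that have almost split sequences, with no restriction on projectives or injectives.
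\end{abstract}

\maketitle

\section{Introduction}

Almost split sequences were found in module categories of artin algebras \cite{ARS}. They also exist in hereditary categories such as coherent sheaves on a smooth projective curve, where there are no projective objects at all. Lenzing and Zuazua \cite{LZ} showed that in any Ext-finite abelian category $\cA$ their existence amounts to a formula
\[\uA(X,Y)\simeq \bD\Ext^1(Y,\tau X)\]
for an equivalence $\tau:\uA\to\oA$ from the stable to the costable category. Iyama, Nakaoka and Palu \cite{INP} extended this to extriangulated categories under the name Auslander-Reiten-Serre (ARS) duality. Recently He and Pan \cite[Theorem 4.2]{HP} proved that $\tau$ is exact for suitable relative structures, assuming enough projectives and injectives, both functorially finite.

We ask which abelian categories have such a duality. The classifications known to us start from a hereditary category. Reiten and Van den Bergh \cite{RV} classified the noetherian hereditary categories with Serre duality, and Happel \cite{Ha} treated hereditary categories with a tilting object. Representations of quivers without relations were studied by Smal\o{} \cite{Sm} and by Bautista, Liu and Paquette \cite{BLP}. In general, nothing in the formula bounds the global dimension, and the ideals defining $\uA$ and $\oA$ need not come from projective or injective objects. Our main result is that the two classical settings are nevertheless the only ones. Let $R$ be a commutative artin ring.

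\begin{thm}[Theorem \ref{main} and Proposition \ref{criteria}]\label{intro1}
Let $\cA$ be an Ext-finite abelian $R$-category with an ARS duality. Suppose that $\cA$ has only finitely many indecomposable projective and injective objects up to isomorphism, and that one of the following holds.
\begin{enumerate}
\item $\cA$ is noetherian or artinian.
\item $D^b(\cA)$ is Hom-finite and has a Serre functor.
\item $D^b(\cA)\simeq D^b(\md B)$ for an artin $R$-algebra $B$.
\end{enumerate}
Then $\cA\simeq\md\Lambda\times\cH$, where $\Lambda$ is an artin $R$-algebra and $\cH$ is a hereditary category with Serre duality and without nonzero projective or injective objects.
\end{thm}

Either factor may be zero. The finiteness of the projectives and injectives is automatic when $K_0(\cA)$ has finite rank. Together with \cite{RV}, the theorem yields an explicit list.

\begin{thm}[Theorem \ref{list}]
Let $k$ be an algebraically closed field. Let $\cA$ be a connected noetherian Ext-finite abelian $k$-category with finitely many indecomposable projective and injective objects. Then $\cA$ has almost split sequences if and only if it is equivalent to one of the following.
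\begin{enumerate}
\item[(a)] The finite dimensional modules over a finite dimensional algebra.
\item[(b)] The finite dimensional nilpotent representations of an oriented cycle or of the linearly oriented quiver $A_\infty^\infty$.
\item[(c)] The coherent modules over a sheaf of hereditary orders on a smooth connected projective curve.
\item[(d)] One of the two categories of types $\mathbb{Z}A_\infty^\infty$ and $\mathbb{Z}D_\infty$ constructed in \cite{RV}.
\end{enumerate}
\end{thm}

Cases (2) and (3) of Theorem \ref{intro1} need no chain condition. For instance, let $B$ be a connected finite dimensional algebra which is not piecewise hereditary. Then module categories are the only abelian categories derived equivalent to $\md B$ that have almost split sequences (Corollary \ref{derived}). For length categories we can allow infinitely many projectives and injectives. Write $E(T)$ for the injective envelope of a simple object $T$ in the ind-completion.

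\begin{thm}[Theorem \ref{length}]
A Hom-finite length category $\cA$ over an algebraically closed field has almost split sequences if and only if both $\cA$ and $\cA^{\rm op}$ satisfy the following conditions.
\begin{enumerate}
\item[(L1)] For each simple $S$, the sum of $\dim\Ext^1(S,T)$ over all simples $T$ is finite.
\item[(L2)] Each $E(T)$ of infinite length is uniserial.
\item[(L3)] If $E(T)$ and $E(T')$ have infinite length and $E(T)/T\cong E(T')/T'$, then $T\cong T'$.
\end{enumerate}
\end{thm}

The finiteness of the projectives, the finiteness of the injectives and the assumption (1)--(3) are each needed in Theorem \ref{intro1}; see Section \ref{examples}. We do not classify the noetherian categories that have both objects of infinite length and infinitely many indecomposable projectives or injectives.

The main tool is an exactness property of $\tau$: it takes every monomorphism to a monomorphism, up to a morphism which is zero in $\oA$ (Proposition \ref{mono}). It requires neither enough projectives nor enough injectives, and we use it to produce injective objects. The method of building morphisms by extending linear functionals comes from \cite{HP}, where it is attributed to Van den Bergh \cite{Bo}.

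Section 2 contains notation and a maximality condition common to (1)--(3). Section 3 establishes the exactness property and settles the case without projectives and injectives. Theorem \ref{intro1} is proved in Section 4, and the classifications and examples follow in Section 5.

\section{Preliminaries}

All categories are essentially small and $R$-linear. We write $\bD$ for the Matlis duality on $\md R$ and call the elements of $\bD M$ \emph{functionals} on $M$. In this section $\cA$ is an abelian category which is \emph{Ext-finite}, meaning that all $\cA(X,Y)$ and $\Ext^1(X,Y)$ have finite length over $R$. Thus $\cA$ is Krull-Schmidt, and every monic endomorphism is invertible. Pullbacks and pushouts of an extension $\delta$ are written $f^*\delta$ and $g_*\delta$. The category $\cA$ is \emph{hereditary} if $\Ext^2=0$. This is equivalent to the right exactness of $\Ext^1$ in either variable.

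\subsection{Stable categories}

Let $\cP$ be the ideal of morphisms $f$ with $\Ext^1(f,-)=0$. These are the morphisms which factor through every epimorphism onto their codomain. Dually, $\cI$ consists of the morphisms which extend along every monomorphism from their domain. Put $\uA=\cA/\cP$ and $\oA=\cA/\cI$.

The objects that vanish in $\oA$ are the injective ones. By the Krull-Schmidt property, two objects are isomorphic in $\oA$ exactly when they agree up to injective summands. If $X$ has no nonzero injective summand, then $\cI(X,-)$ lies in the radical. We use the duals of these facts and of the next two lemmas without comment.

\begin{lem}\label{ML}
Let $X,W\in\cA$.
\begin{enumerate}
\item There is an epimorphism $e:W'\to W$ with $\cP(X,W)=e\circ\cA(X,W')$.
\item For every epimorphism $e:W'\to W$ we have $\cP(X,W)=e\circ\cP(X,W')$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The submodules $e\circ\cA(X,W')$ of $\cA(X,W)$, for epimorphisms $e$, have intersection $\cP(X,W)$. They form a downward directed family, as one sees by taking pullbacks. Since $\cA(X,W)$ has finite length, the family has a least member.

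(2) Choose $e':W''\to W'$ as in (1) for the pair $X,W'$. Any $f\in\cP(X,W)$ has the form $ee'g$, and $e'g\in\cP(X,W')$.
\end{proof}

The following is dual to an observation in \cite[Section 2.2]{GNP}.

\begin{lem}\label{envelope}
If there is a monomorphism $u:X\to Y$ in $\cI$, then $X$ embeds in an injective object.
\end{lem}
\begin{proof}
After removing a summand of $Y$, we may assume that $u$ is left minimal. Let $v:Y\to Z$ be a monomorphism. Then $u$ extends along $vu$, say $u=svu$. By minimality $sv$ is invertible, so $v$ splits. Hence $Y$ is injective.
\end{proof}

\subsection{Auslander-Reiten-Serre duality}

An \emph{ARS duality} \cite[Definition 3.4]{INP} is an equivalence $\tau:\uA\to\oA$ together with a binatural isomorphism $\uA(X,Y)\simeq\bD\Ext^1(Y,\tau X)$. It exists if and only if $\cA$ \emph{has almost split sequences}: every non-projective indecomposable ends one, and every non-injective indecomposable begins one \cite{LZ}, \cite[Theorem 3.6]{INP}. In that case $\cA^{\rm op}$ also has an ARS duality, with translation $\tau^{-1}$.

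Let $\eta_X$ be the functional on $\Ext^1(X,\tau X)$ corresponding to ${\rm id}_X$. Naturality gives
\begin{equation}\label{trace}
\eta_X(h^*\epsilon)=\eta_Y(\tau(\underline h)_*\epsilon)\qquad\text{for }h\in\cA(X,Y),\ \epsilon\in\Ext^1(Y,\tau X).
\end{equation}
We have two perfect pairings:
\begin{align}
&\uA(X,Y)\times\Ext^1(Y,\tau X),\qquad(\underline h,\epsilon)\mapsto\eta_X(h^*\epsilon),\label{pair1}\\
&\oA(Y,\tau X)\times\Ext^1(X,Y),\qquad(\overline w,\delta)\mapsto\eta_X(w_*\delta).\label{pair2}
\end{align}
The first is the definition. The second follows from the first and \eqref{trace}, because $\tau$ is an equivalence; see also \cite[Lemma 3.1]{HP}.

\subsection{A maximality condition}

Let $H:\cA^{\rm op}\to\md R$ be an $R$-linear functor. An element $x\in H(W)$ is \emph{effaceable} if $H(e)(x)=0$ for some epimorphism $e:W'\to W$. We call a subobject $C\subseteq W$ \emph{$x$-null} if the restriction of $x$ to $C$ is effaceable. Subobjects and finite sums of $x$-null subobjects are $x$-null. For $w:V\to W$, the element $H(w)(x)$ is effaceable if and only if the image of $w$ is $x$-null.

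\begin{defn}
We say that $\cA$ \emph{satisfies} (M) if, for $H=\bD\cA(X,-)$ and $H=\bD\Ext^1(X,-)$ with $X\in\cA$ arbitrary, every $x\in H(W)$ has a largest $x$-null subobject.
\end{defn}

A largest $x$-null subobject always exists when $W$ is a noetherian object, since $x$-null subobjects are closed under finite sums.

\begin{prop}\label{criteria}
Condition {\rm (M)} holds in each of the following cases.
\begin{enumerate}
\item $\cA$ is noetherian.
\item $D^b(\cA)$ is Hom-finite and has a Serre functor.
\item There is a triangle equivalence $D^b(\cA)\simeq D^b(\md B)$ for an artin $R$-algebra $B$.
\end{enumerate}
\end{prop}
\begin{proof}
Case (1) was just noted. For the others, suppose first that $H$ is the restriction to $\cA$ of $\Hom_{D^b(\cA)}(-,V)$ for some complex $V$. We claim that $x:W\to V$ is effaceable if and only if $H^0(x)=0$. Then $\Ker H^0(x)$ is the largest $x$-null subobject of $W$.

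If $x$ is effaceable, clearly $H^0(x)=0$. Conversely, represent $x$ by chain maps $W\leftarrow V'\to V$, the first being a quasi-isomorphism. Then $Z^0(V')\to W$ is an epimorphism. If $H^0(x)=0$, the map $Z^0(V')\to V^0$ lands in the image of $V^{-1}\to V^0$. Pulling back along the epimorphism from $V^{-1}$ onto this image, we obtain an epimorphism $W'\to Z^0(V')$ whose composite with $Z^0(V')\to V$ is null-homotopic. This proves the claim.

It remains to represent $\bD\Hom(X[-i],-)|_{\cA}$ for $X\in\cA$ and $i=0,1$. In case (2), take $V=SX[-i]$, where $S$ is the Serre functor. In case (3), identify the two derived categories. Since $B$ is a bounded complex over $\cA$, there is an integer $a$ with $\Hom(B,Y[j])=0$ for all $Y\in\cA$ and $j<a$. So the objects of $\cA$, viewed as complexes of $B$-modules, have no cohomology below degree $a$. A sufficiently long brutal truncation $X'$ of a projective resolution of $X[-i]$ therefore satisfies $\Hom(X[-i],-)\cong\Hom(X',-)$ on $\cA$. As $X'$ is perfect, we may take $V=\nu X'$, where $\nu$ is the Nakayama functor of $B$.
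\end{proof}

\section{The action of $\tau$ on monomorphisms}

In this section $\cA$ is an Ext-finite abelian category with an ARS duality. For $\epsilon\in\Ext^1(V,\tau X)$, let $\hat\epsilon$ be the functional $h\mapsto\eta_X(h^*\epsilon)$ on $\cA(X,V)$. By Lemma \ref{ML}(1), a functional on $\cA(X,V)$ is effaceable exactly when it vanishes on $\cP(X,V)$. So by \eqref{pair1}, the map $\epsilon\mapsto\hat\epsilon$ identifies $\Ext^1(-,\tau X)$ with the subfunctor of effaceable elements of $\bD\cA(X,-)$.

\begin{lem}\label{generate}
Suppose that $x\in\bD\cA(X,W)$ has a largest $x$-null subobject. Then there is a monomorphism $a:\tau X\to M$ with the following property: if $\epsilon\in\Ext^1(V,\tau X)$ and $\hat\epsilon=x(w\circ-)$ for some $w:V\to W$, then $a_*\epsilon=0$.
\end{lem}
\begin{proof}
Let $C$ be the largest $x$-null subobject. The restriction of $x$ to $C$ is $\hat\gamma$ for some $\gamma\in\Ext^1(C,\tau X)$. Let $0\to\tau X\xrightarrow{a}M\to C\to0$ represent $\gamma$. If $\hat\epsilon=x(w\circ-)$, then this functional is effaceable, so $w$ factors through a morphism $w':V\to C$. Thus $\epsilon=w'^*\gamma$ and $a_*\epsilon=0$.
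\end{proof}

\begin{prop}\label{mono}
Assume {\rm (M)}. Let $f:X\to Y$ be a monomorphism, and let $t:\tau X\to\tau Y$ be any morphism representing $\tau(\underline f)$. Then there is a morphism $j:\tau X\to M$ in $\cI$ such that $\binom{t}{j}:\tau X\to\tau Y\oplus M$ is a monomorphism.
\end{prop}
\begin{proof}
Let $\delta$ be the class of $0\to X\xrightarrow{f}Y\to Z\to0$. Define $x\in\bD\cA(X,\tau Z)$ by $x(h)=\eta_Z(h_*\delta)$. Let $a:\tau X\to M$ be the monomorphism given by Lemma \ref{generate}.

We first show that $t_*\epsilon=0$ implies $a_*\epsilon=0$, for $\epsilon\in\Ext^1(V,\tau X)$. For any $g:Y\to V$, equation \eqref{trace} gives
\[\hat\epsilon(gf)=\eta_X(f^*g^*\epsilon)=\eta_Y(t_*g^*\epsilon)=0.\]
So $\hat\epsilon$ vanishes on the kernel of the connecting map $\cA(X,V)\to\Ext^1(Z,V)$. It is therefore induced by a functional on $\Ext^1(Z,V)$. By \eqref{pair2}, that functional is $\eta_Z(w_*-)$ for some $w:V\to\tau Z$. Hence $\hat\epsilon(h)=\eta_Z(w_*h_*\delta)=x(wh)$ for all $h$, and $a_*\epsilon=0$.

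Now put $U=\tau^{-1}M$. By \eqref{pair2}, the map $-\circ\overline t:\oA(\tau Y,M)\to\oA(\tau X,M)$ is dual to
\[t_*:\Ext^1(U,\tau X)\to\Ext^1(U,\tau Y).\]
Its image thus consists of the morphisms whose functional vanishes on $\Ker t_*$. We have just shown that $\overline a$ is one of them. So $a=bt+j$ for some $b:\tau Y\to M$ and $j\in\cI$. Since $a$ is monic, so is $\binom tj$.
\end{proof}

\begin{cor}\label{produce}
Assume {\rm (M)}.
\begin{enumerate}
\item Let $f$ and $t$ be as in Proposition \ref{mono}. If $u:K\to\tau X$ and $i:\tau Y\to Y'$ are monomorphisms with $itu\in\cI$, then $K$ embeds in an injective object.
\item If $X$ is a subobject of a projective object, then $\tau X$ embeds in an injective object.
\item If a simple object $T$ does not embed in an injective object, then $\Ext^1(-,T)$ is right exact.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The morphism $\binom{itu}{ju}$ is monic and lies in $\cI$. Apply Lemma \ref{envelope}.

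(2) Apply (1) to the inclusion of $X$, with $u$ and $i$ identities.

(3) Suppose that $f:X\to Y$ is monic and $f^*:\Ext^1(Y,T)\to\Ext^1(X,T)$ is not surjective. By \eqref{trace} and \eqref{pair2}, the dual map $\overline t\circ-:\oA(T,\tau X)\to\oA(T,\tau Y)$ is not injective. So there is a nonzero, hence monic, $u:T\to\tau X$ with $tu\in\cI$. This contradicts (1).
\end{proof}

\begin{thm}\label{hereditary}
Assume {\rm (M)}, and suppose that $\cA$ has no nonzero projective or injective objects. Then $\cP=\cI=0$ and $\cA$ is hereditary. In particular, $\tau$ is an auto-equivalence of $\cA$ and $\Ext^1(X,Y)\simeq\bD\cA(Y,\tau X)$.
\end{thm}
\begin{proof}
The ideal $\cI$ lies in the radical. So every object is isomorphic in $\cA$ to some $\tau X$, and a morphism which is invertible in $\oA$ is invertible. Suppose that $\cI(-,W)\neq0$ for some $W=\tau X$.

(1) \emph{There is an epimorphism $p:Y\to T$ in $\cI$ with $T\neq0$.} Regard $\eta_X$ as an element of $H(W)$, where $H=\bD\Ext^1(X,-)$. Let $\iota:T\to W$ be the largest $\eta_X$-null subobject. By \eqref{pair2}, a morphism $w:V\to W$ lies in $\cI$ if and only if $H(w)(\eta_X)=0$. Hence $T$ contains the image of every morphism in $\cI(-,W)$, and in particular $T\neq0$. As $T$ is null, there is an epimorphism $p:Y\to T$ with $\iota p\in\cI$.

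Let $Y\to Y'$ be any monomorphism. By the dual of Lemma \ref{ML}(2), $\iota p$ extends to a morphism in $\cI(Y',W)$, and this extension lands in $T$. Therefore $p\in\cI$.

(2) Let $i:K\to Y$ be the kernel of $p$. Write $K=\tau M$, $Y=\tau Z$ and $\overline i=\tau(\underline m)$ with $m:M\to Z$. Since $p_*=0$, the map $i_*:\Ext^1(-,K)\to\Ext^1(-,Y)$ is surjective. By \eqref{trace} and \eqref{pair1}, the map $-\circ\underline m:\uA(Z,-)\to\uA(M,-)$ is injective. So the cokernel morphism of $m$ lies in $\cP$. By the dual of Lemma \ref{envelope}, the cokernel of $m$ is a quotient of a projective object, and hence is zero.

Let $n:N\to M$ be the kernel of $m$, and let $t$ represent $\tau(\underline n)$. Then $it\in\cI$, because $mn=0$. By Corollary \ref{produce}(1), $\tau N$ embeds in an injective object. Thus $\tau N=0$, so $N$ is projective and $N=0$. Consequently $m$ is invertible. Then so are $\overline i$ and $i$, which contradicts $T\neq0$.

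(3) We have shown that $\cI=0$. By \eqref{pair2}, $\Ext^1(X,-)\simeq\bD\cA(-,\tau X)$ is right exact, so $\cA$ is hereditary. Finally, let $f:X\to Y$ lie in $\cP$ and have image $X'$. The map $\Ext^1(Y,-)\to\Ext^1(X',-)$ is surjective, so the epimorphism $X\to X'$ lies in $\cP$. As before, $X'=0$.
\end{proof}

\section{The decomposition theorem}

We keep the setting of Section 3. Since no chain condition is imposed, we first have to find simple objects.

\begin{lem}\label{socle}
Assume {\rm (M)}.
\begin{enumerate}
\item Every indecomposable projective object has a proper subobject containing all proper subobjects.
\item Every indecomposable injective object has an essential simple subobject.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $P$ be indecomposable projective. Choose a nonzero $x\in\bD\cA(P,P)$ which vanishes on the radical of $\End P$. Every proper subobject of $P$ is $x$-null, while $P$ is not. The largest $x$-null subobject has the required property.

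(2) Let $I$ be indecomposable injective. Suppose $I$ contains $A\oplus A'$ with $A,A'\neq0$. The projection onto $A$ then extends to an endomorphism of $I$ which is neither nilpotent nor invertible, and this is impossible. So $I$ is uniform, and it suffices to find one simple subobject.

Suppose first that $I$ is not projective. The almost split sequence ending at $I$ gives a left almost split morphism from $\tau I$ in $\oA$. Applying $\tau^{-1}$, we get $u:I\to U$ such that $\underline u$ is left almost split in $\uA$. In particular $u$ is not a section, so $N=\Ker u$ is nonzero.

Let $0\neq N'\subseteq N$ and let $\pi:I\to I/N'$ be the projection. Since $\cP(I,I)$ lies in the radical, $\underline\pi$ is not a section. By Lemma \ref{ML}(2), we can write $\pi=vu+\pi h$ with $h\in\cP(I,I)$. The automorphism $1-h$ of $I$ then maps $N$ into $N'$. Monic endomorphisms of $N$ are invertible, so $N'=N$. Hence $N$ is simple.

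Now suppose that $I$ is projective and not simple. Let $i:Y\to I$ be the maximal subobject given by (1). It is uniform and not injective, so it has a left almost split morphism $\binom ab:Y\to I^r\oplus B$, where $I$ is not a summand of $B$. We claim that $N=\Ker b$ is nonzero. Otherwise $i=cb$ for some $c:B\to I$. This $c$ is not an epimorphism, so it factors through $i$. Then $b$ is a section, a contradiction.

Let $0\neq N'\subseteq N$. The projection $\pi:Y\to Y/N'$ factors through $\binom ab$. As $I$ is projective, $\pi=\pi ha+vb$ for some $h:I^r\to Y$ and $v:B\to Y/N'$. The morphism $a$ is radical, so $1-ha$ is an automorphism of $Y$, and it maps $N$ into $N'$. Again $N'=N$.
\end{proof}

\begin{lem}\label{cover}
\begin{enumerate}
\item Let $I$ be injective, and suppose that every nonzero quotient of $X$ has a nonzero morphism to $I$. If {\rm (M)} holds or $I$ has finite length, then $\tau X$ embeds in an injective object.
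\item Let $P$ be projective of finite length, and suppose that every nonzero subobject of $Y$ receives a nonzero morphism from $P$. Then $\tau^{-1}Y$ is a quotient of a projective object.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Generators $x_1,\dots,x_n$ of the $R$-module $\bD\cA(X,I)$ define an element $x\in\bD\cA(X,I^n)$. Let $h:X\to V$ be nonzero. A nonzero morphism from the image of $h$ to $I$ extends to some $w:V\to I$. Then $wh\neq0$, so $x_l(wh)\neq0$ for some $l$. By duality, the map
\[\cA(V,I^n)\to\bD\cA(X,V),\qquad w\mapsto x(w\circ-),\]
is surjective for all $V$. Under either hypothesis Lemma \ref{generate} applies to $x$. It gives a monomorphism $a:\tau X\to M$ with $a_*=0$, that is, $a\in\cI$. Apply Lemma \ref{envelope}.

(2) This is the finite length case of (1) for $\cA^{\rm op}$.
\end{proof}

\begin{thm}\label{main}
Suppose that $\cA$ or $\cA^{\rm op}$ satisfies {\rm (M)}, and that $\cA$ has finitely many indecomposable projective and injective objects up to isomorphism. Then $\cA\simeq\md\Lambda\times\cH$. Here $\Lambda$ is an artin algebra, and $\cH$ is hereditary, has no nonzero projective or injective objects, and has an auto-equivalence $\tau$ with $\Ext^1(X,Y)\simeq\bD\cH(Y,\tau X)$.
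\end{thm}
\begin{proof}
The conclusion is self-dual, so we assume that $\cA$ satisfies (M). Let $P$ and $I$ be the direct sums of the indecomposable projective and injective objects respectively. Let $\Sigma$ be the finite set of simple subobjects of $I$, up to isomorphism. By Lemma \ref{socle}, every nonzero subobject of $I^n$ contains a member of $\Sigma$.

(1) \emph{There is a projective object $P_0$ of finite length which has every member of $\Sigma$ as a quotient.} Let $\cT$ consist of the objects of finite length with composition factors in $\Sigma$, and let $\cN$ consist of the objects $Y$ with $\cA(Y,I)=0$. These are Serre subcategories with zero intersection. For $S\in\Sigma$, Lemma \ref{cover}(1) embeds $\tau S$ in some $I^n$. So $\cA(\cN,\tau S)=0$, and \eqref{pair2} gives $\Ext^1(S,\cN)=0$. Hence
\[\Ext^1(\cT,\cN)=0.\]

We claim that every object $Y$ has a subobject $tY\in\cT$ with $Y/tY\in\cN$. Generators of $\cA(Y,I)$ define a morphism $Y\to I^n$, with kernel $Y_0$ say. The restriction map $\cA(Y,I)\to\cA(Y_0,I)$ is both zero and surjective, so $Y_0\in\cN$. If $Y\notin\cN$, then $Y/Y_0$ contains some $S\in\Sigma$. Since $\Ext^1(S,Y_0)=0$, this $S$ embeds in $Y$. The claim follows by induction on the length of $\cA(Y,I)$.

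The functor $\cT(-,tI)=\cA(-,I)|_{\cT}$ is exact and faithful. So $\cT$ is a Hom-finite length category with an injective cogenerator. It is therefore the module category of an artin algebra, and has a projective generator $P_0$. For any $Y\in\cA$ we have $\Ext^1(P_0,tY)=0$ and $\Ext^1(P_0,Y/tY)=0$. Thus $P_0$ is projective in $\cA$.

(2) \emph{The quotients of the objects $P^n$ form a Serre subcategory $\cC\simeq\md\Lambda$, where $\Lambda=\End P$.} Let $X\subseteq P^n$. By Corollary \ref{produce}(2), $\tau X$ embeds in some $I^m$. So every nonzero subobject of $\tau X$ receives a nonzero morphism from $P_0$. By Lemma \ref{cover}(2), $\tau^{-1}\tau X$ lies in $\cC$. Since it agrees with $X$ up to projective summands, $X\in\cC$.

It follows that $\cC$ is closed under subobjects. It is clearly closed under quotients and extensions, and $P$ is a projective generator of it. Hence $\cC\simeq\md\Lambda$. In particular $P$ has finite length.

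(3) Let $\cH$ be the Serre subcategory of objects $Y$ with $\cA(P,Y)=0$. There are no nonzero morphisms between $\cC$ and $\cH$ in either direction. For $Y\in\cC$, Lemma \ref{cover}(2) now applies with $P$ and shows that $\tau^{-1}Y\in\cC$. By \eqref{pair1},
\[\Ext^1(\cH,\cC)=0.\]
For any $Y\in\cA$, the image of the morphism $P^n\to Y$ given by generators of $\cA(P,Y)$ lies in $\cC$, and its cokernel lies in $\cH$. This extension splits, so $\cA=\cC\times\cH$.

All projective objects lie in $\cC$. So does $\Sigma$, by (1), and hence so do all injective objects. The factor $\cH$ inherits almost split sequences and condition (M). Theorem \ref{hereditary} completes the proof.
\end{proof}

We recall from \cite[Theorem I.3.3]{RV} that an Ext-finite hereditary category over a field has almost split sequences if its bounded derived category has a Serre functor. When there are no nonzero projectives or injectives, the converse holds and the Serre functor is given by $\tau[1]$. So over a field $\cH$ has Serre duality in the sense of \cite{RV}.

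\section{Applications and examples}

In this section $R=k$ is an algebraically closed field.

\subsection{Noetherian categories}

\begin{thm}\label{list}
Let $\cA$ be a connected noetherian Ext-finite abelian $k$-category with finitely many indecomposable projective and injective objects. Then $\cA$ has almost split sequences if and only if it is equivalent to one of the categories {\rm (a)--(d)} of the introduction.
\end{thm}
\begin{proof}
Suppose $\cA$ has almost split sequences. By Theorem \ref{main} and connectedness, either $\cA$ is as in (a), or it is hereditary with Serre duality and without nonzero projectives. By \cite[Theorem B]{RV}, the connected noetherian Ext-finite hereditary categories with Serre duality and without nonzero projectives are exactly (b), (c) and (d). The converse is classical for (a), and follows from Serre duality for the others.
\end{proof}

\subsection{Derived categories}

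\begin{lem}\label{rank}
Let $P_1,\dots,P_r$ be pairwise non-isomorphic indecomposable projective objects of a Hom-finite abelian category $\cA$. Then the functions $\dim\cA(P_i,-)$ on $K_0(\cA)$ are linearly independent. The dual statement holds for injective objects.
\end{lem}
\begin{proof}
Put $P=\bigoplus P_i$. Every finitely generated $\End P$-module has the form $\cA(P,Y)$, where $Y$ is the cokernel of a morphism $P^m\to P^n$. Evaluate the functions on objects $Y$ giving the simple modules.
\end{proof}

\begin{cor}\label{derived}
Let $\cA$ be an abelian $k$-category.
\begin{enumerate}
\item Suppose $D^b(\cA)\simeq D^b(\md B)$ for a connected finite dimensional algebra $B$. Then $\cA$ has almost split sequences if and only if it is hereditary or is the module category of a finite dimensional algebra.
\item Suppose $D^b(\cA)\simeq D^b({\rm coh}\,X)$ for a connected smooth projective variety $X$ with $\dim X\geq2$. Then $\cA$ has almost split sequences if and only if it is the module category of a finite dimensional algebra. In particular this cannot happen unless $X$ has a tilting complex.
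\end{enumerate}
\end{cor}
\begin{proof}
In (1), $K_0(\cA)$ has finite rank. In (2), the functions of Lemma \ref{rank} are given by the Euler form, so they factor through the numerical Grothendieck group, which has finite rank. In both cases there are therefore finitely many indecomposable projectives and injectives. Also $\cA$ is connected. So if $\cA$ has almost split sequences, Theorem \ref{intro1} shows that it is a module category or is hereditary without nonzero projectives and injectives.

In (2) the second alternative is impossible. The Serre functor would shift $\cA$ by $1$, whereas it shifts a skyscraper sheaf by $\dim X$.

For the converse in (1), suppose $\cA$ is hereditary. Then $\Hom(U,V[n])=0$ for any two bounded complexes $U,V$ and $n\gg0$. So $B$ has finite global dimension and $D^b(\cA)$ has a Serre functor. Hence $\cA$ has almost split sequences.
\end{proof}

\subsection{Length categories}

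Let $\cA$ be a Hom-finite length category. Its ind-completion is a locally finite Grothendieck category in which $\cA$ is the subcategory of objects of finite length. There every injective object is a direct sum of envelopes $E(T)$ of simple objects. An object $E$ is injective if $\Ext^1(\cA,E)=0$, and $\Ext^1(Z,-)$ commutes with directed unions for $Z\in\cA$.

\begin{thm}\label{length}
The category $\cA$ is Ext-finite and has almost split sequences if and only if $\cA$ and $\cA^{\rm op}$ satisfy {\rm (L1)--(L3)}.
\end{thm}
\begin{proof}
Suppose that $\cA$ has an ARS duality. By symmetry it suffices to check the conditions for $\cA$. Condition (L1) follows from \eqref{pair2}, because $\tau S$ has finite length.

(1) \emph{If $E=E(T)$ has infinite length, then $E/T$ is injective.} A class in $\Ext^1(Z,E/T)$ with $Z\in\cA$ is the pushout of a sequence $0\to N\to M\to Z\to0$ in $\cA$ along some $g:N\to E/T$. The object $T$ does not embed in an injective object of $\cA$. So by Corollary \ref{produce}(3), the class in $\Ext^1(N,T)$ defined by $g$ comes from $\Ext^1(M,T)$. Thus $g$ extends to $M$, up to a morphism which factors through $E$. The latter also extends to $M$. Hence $g$ extends to $M$, and the given class is zero.

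(2) Let $T_1,\dots,T_r$ be pairwise non-isomorphic simples with envelopes of infinite length. Suppose that $E(S)$ is a summand of each $E(T_i)/T_i$. Let $p_i:E(T_i)\to E(S)$ be the projections, and let
\[p=(p_1,\dots,p_r):E'=\textstyle\bigoplus_iE(T_i)\to E(S).\]
\emph{We claim that $\Ker p$ has finite length.} Let $Z\subseteq\Ker p$ be a subobject of finite length containing the socle $\bigoplus T_i$. Then $\Ext^1(S,Z)=\Hom(S,E'/Z)$. Composition with $p$ defines a functional on this space, with values in $\Hom(S,E(S))=k$. By \eqref{pair2}, it equals $\eta_S(w_*-)$ for some $w:Z\to\tau S$.

On $\Ext^1(S,T_i)=\Hom(S,E(T_i)/T_i)$ the functional is induced by $p_i$, so it is nonzero there. Hence $w$ is nonzero on each $T_i$. These are the only simple subobjects of $Z$, so $w$ is monic. The length of $Z$ is therefore bounded by that of $\tau S$, which proves the claim.

(3) Take $r=1$. We see that every indecomposable summand $E(S)$ of $E(T)/T$ has infinite length, and that its complement has finite length. So $E(T)/T\cong E(S)$. Iterating this gives (L2). If (L3) failed, we could take $r=2$. Then $\Ker p$ would map onto $E(T_1)$, contrary to (2).

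Conversely, suppose $\cA$ satisfies (L1)--(L3). It is Ext-finite by (L1). We show that every non-projective indecomposable $X$ ends an almost split sequence. The same statement for $\cA^{\rm op}$ then finishes the proof.

(4) Let $P(T)$ be the projective cover of $T$ in the pro-completion of $\cA$. On $\cA$ we have $\bD\Hom(P(T),-)\simeq\Hom(-,E(T))$. This defines the usual Nakayama functor $\nu$ on finite sums of the $P(T)$. By (L1) and the horseshoe lemma, $X$ has a presentation $P_1\to P_0\to X\to0$ by such finite sums, built from minimal presentations of its composition factors. Put $K=\Ker(\nu P_1\to\nu P_0)$.

\emph{The object $K$ has finite length.} The map $\nu P_1\to\nu P_0$ is block triangular, so it suffices to treat the minimal presentation of a simple $S$. The map is then
\[\textstyle\bigoplus_TE(T)^{\dim\Ext^1(S,T)}\to E(S),\]
and all its components are nonzero. Suppose that a summand $E(T)$ has infinite length. By (L2), it occurs once and $E(T)/T$ embeds in $E(S)$. So $E(S)$ also has infinite length and is uniserial, and $E(T)/T=E(S)$. By (L3), there is at most one such $T$. A nonzero morphism from the uniserial object $E(T)$ has a kernel of finite length. Hence $K$ has finite length.

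(5) For $Y\in\cA$, the cokernel of $\Hom(Y,\nu P_1)\to\Hom(Y,\nu P_0)$ is $\bD\cA(X,Y)$. Its subspace $\Ext^1(Y,K)$ consists of the classes of those morphisms $Y\to\nu P_0$ which land in the image of $\nu P_1$. These are the morphisms that lift to $\nu P_1$ after composition with an epimorphism in $\cA$, so their classes are the effaceable elements. By Lemma \ref{ML}(1), we obtain $\Ext^1(-,K)\simeq\bD\uA(X,-)$.

A nonzero functional on $\uA(X,X)$ vanishing on the radical now gives a non-split extension of $X$ which splits under pullback along every non-retraction. Its epimorphism is right almost split, and a right minimal version yields an almost split sequence.
\end{proof}

\subsection{Examples}\label{examples}

The first example shows that Theorem \ref{intro1} needs finiteness of both the projectives and the injectives.

\begin{exam}
Let $\cA$ be the category of finite dimensional representations of the quiver
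\[\cdots\to2\to1\to0\to-1\]
on which the path from $1$ to $-1$ is zero. Every simple has a projective cover of finite length. The envelope $E(S_{-1})$ has length $2$. For $n\geq0$, the envelope $E(S_n)$ is uniserial of infinite length, and $E(S_n)/S_n=E(S_{n+1})$. By Theorem \ref{length}, $\cA$ has an ARS duality.

The category $\cA$ is connected and has exactly one indecomposable injective object. It is neither hereditary nor the module category of a finite dimensional algebra. The category $\cA^{\rm op}$ gives the same conclusion with exactly one indecomposable projective object.
\end{exam}

The second example shows that Theorem \ref{hereditary} fails without (M). It is obtained by imposing relations on one of the hereditary uniserial categories studied by van Roosmalen \cite{vR}.

\begin{exam}
Order $L=\mathbb{Z}\times\mathbb{Z}$ lexicographically. For $a=(m,n)$, put $|a|=m$ and $a+1=(m,n+1)$. For $a\leq b$, let $[a,b]$ be the representation of the poset $L$ which is $k$ on the interval from $a$ to $b$, with identity maps, and zero elsewhere. Let $\mathcal U$ be the category of finite direct sums of these.

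Any finitely many objects of $\mathcal U$ are constant on the parts of a partition of a large interval into finitely many closed intervals. Computations in $\mathcal U$ thus reduce to linearly oriented quivers of type $A$. In particular $\mathcal U$ is an Ext-finite abelian category, with almost split sequences
\[0\to[a+1,b+1]\to[a,b+1]\oplus[a+1,b]\to[a,b]\to0,\]
where $[a+1,a]=0$.

Let $\cA\subseteq\mathcal U$ consist of the sums of intervals $[a,b]$ with $|b|\leq|a|+1$. These are the objects whose structure map from $a$ to $b$ vanishes whenever $|b|\geq|a|+2$. So $\cA$ is closed under subobjects and quotients, and is abelian. Since $|a+1|=|a|$, each indecomposable of $\cA$ begins and ends one of the above sequences, and these sequences lie in $\cA$. Hence $\cA$ has an ARS duality and has no nonzero projective or injective objects.

Take $a=(0,0)$, $b=(1,0)$ and $c=(2,0)$. In $\cA$ we have $\Ext^1([a,b],[b+1,b+1])\neq0$. On the other hand $\Ext^1([a,b],[b+1,c])=0$ in $\cA$, because every non-split extension in $\mathcal U$ has middle term $[a,c]\notin\cA$. As $[b+1,b+1]$ is a quotient of $[b+1,c]$, the category $\cA$ is not hereditary.
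\end{exam}

\end{document}
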